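\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage{hyperref}

\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}
\def\barM{\overline{\cM}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Asymptotic enumerativity of Gromov-Witten invariants of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gromov-Witten invariants of $\bP^r$ can be calculated in every genus. For $r\geq 3$ and positive genus, they generally differ from the numbers of nonsingular curves meeting general linear spaces, however large the degree. We prove that the two counts nevertheless agree to leading order. For fixed $r$ and fixed genus, their ratio is $1+O(d^{-1/(r-1)})$ in degree $d$, uniformly over all incidence conditions which include a fixed positive proportion of linear spaces of codimension 2. The complex structure of the domain is allowed to vary. In particular, Gromov-Witten theory determines the leading asymptotics of the degree of the Chow variety of nonsingular curves of any given genus. As an application, the BPS invariants of $\bP^3$ count nonsingular space curves to leading order.
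\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Counts of curves in projective space}
\subsection{Definitions}
We work over $\bC$. Fix $r\geq 3$ and $g\geq 0$, and let $H$ be the hyperplane class of $\bP^r$. For $d\geq 2g+1$, the nonsingular connected curves of genus $g$ and degree $d$ in $\bP^r$ form an irreducible family of dimension
$$D(g,d)=(r+1)d+(r-3)(1-g)\, .$$
Meeting a linear space of codimension $a$ imposes $a-1$ conditions. A finite count is therefore specified by a list $\mathbf a=(a_1,\ldots,a_n)$ with
\begin{equation}\label{dim}
2\leq a_i\leq r\, ,\qquad \sum_{i=1}^n (a_i-1)=D(g,d)\, .
\end{equation}

\begin{defn}
The \textbf{geometric count} $\sN_{g,d}(\mathbf a)$ is the number of nonsingular connected curves of genus $g$ and degree $d$ in $\bP^r$ which meet general linear spaces of codimensions $a_1,\ldots,a_n$. The \textbf{virtual count} is the Gromov-Witten invariant
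$$\GW_{g,d}(\mathbf a)=\int_{[\barM_{g,n}(\bP^r,d)]^{vir}}\prod_{i=1}^n\ev_i^*H^{a_i}\, .$$
\end{defn}

When every $a_i$ is 2, the geometric count is the degree of the component of the Chow variety which contains these curves.

\subsection{Calculations}
Much more is known about the virtual counts than about the geometric counts.

\vspace{6pt}
\noindent$\bullet$ The virtual counts are determined in all genera by localization \cite{GP}, by Givental's formula \cite{Giv}, and by the Virasoro constraints together with topological recursion relations \cite{Gat}. Zinger \cite{Z2} has bounded their growth in $d$ from above.

\vspace{6pt}
\noindent$\bullet$ The two counts coincide in genus 0. They also coincide for plane curves of any genus, where we have the recursion of Caporaso and Harris \cite{CH} and the large degree expansions of Guo, Tian, and Xu \cite{GTX}.

\vspace{6pt}
\noindent$\bullet$ In genus 1, the geometric counts were found by Vakil \cite{V}, and their difference from the virtual counts was found by Zinger \cite{Z1}. In higher genus, the main component of the space of stable maps is studied in the theory of reduced invariants, see \cite{CMMP}.

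\subsection{Enumerativity}
If the pointed domain is fixed and general, virtual counts of maps to $\bP^r$ through general points equal the geometric counts in large degree \cite{BDW,FL}. Lian and Pandharipande \cite{LP} proved the same for homogeneous spaces and low degree hypersurfaces, though it fails for some Fano varieties \cite{BLLRST}. Their method is to show that no map with a singular domain satisfies the conditions.

When the domain varies, such maps do occur, and they contribute. For example, in $\bP^3$,
\begin{equation}\label{getz}
\GW_{1,d}(\mathbf a)=\sN_{1,d}(\mathbf a)-\frac{2d-1}{12}\,\sN_{0,d}(\mathbf a)\, ,
\end{equation}
see \cite{Get,P2,Z1}. The correction comes from contracted elliptic tails. In higher genus, there are also excess families arising from multiple covers and special linear series on subcurves. We can therefore ask only about the relative size of the corrections.

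\begin{question}\label{q}
For fixed $r$ and $g$, does the ratio of the virtual count to the geometric count tend to $1$ as $d\to\infty$?
\end{question}

\subsection{Main results}
Fix $\epsilon>0$. We answer Question \ref{q} in every genus and dimension for lists which satisfy \eqref{dim} and
\begin{equation}\label{rich}
\#\{i : a_i=2\}\geq \epsilon d\, .
\end{equation}

\begin{thm}\label{main}
There are constants $A$ and $d_0$, depending only on $r$, $g$, and $\epsilon$, with the following property. If $d\geq d_0$ and $\mathbf a$ satisfies \eqref{dim} and \eqref{rich}, then $\sN_{g,d}(\mathbf a)>0$ and
$$\left|\frac{\GW_{g,d}(\mathbf a)}{\sN_{g,d}(\mathbf a)}-1\right|\leq A\, d^{-\frac1{r-1}}\, .$$
\end{thm}

In particular, these Gromov-Witten invariants are positive in large degree. The case in which all $a_i$ are 2 gives the following statement.

\begin{cor}
For fixed $r$ and $g$, the degree of the Chow variety of nonsingular curves of genus $g$ and degree $d$ in $\bP^r$ is asymptotic to $\GW_{g,d}(2,\ldots,2)$ as $d\to\infty$.
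\end{cor}

Formula \eqref{getz} shows that Theorem \ref{main} requires the geometric counts to grow with the genus. We prove the growth in the same induction.

\begin{thm}\label{growth}
Let $g\geq1$. Under the hypotheses of Theorem \ref{main}, there is a constant $c=c(r,g,\epsilon)>0$ for which
$$\frac{\sN_{g,d}(\mathbf a)}{n!}\ \geq\ c\, d^{\,2-\frac1{r-1}}\cdot\frac{\sN_{g-1,d}(\mathbf a,2,\ldots,2)}{(n+r-3)!}\, ,$$
where $r-3$ entries are appended to $\mathbf a$ on the right.
\end{thm}

Neither count is calculated in the proof. Instead, we use two kinds of estimates.

\vspace{6pt}
\noindent$\bullet$ Positivity on the main component compares geometric counts of different genera, degrees, and incidence conditions. The exponent $\frac1{r-1}$ comes from the Hilbert function of a general hyperplane section of the curve. One step adapts the Monge-Amp\`ere method of Popovici \cite{Pop} and Lehmann-Xiao \cite{LX}.

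\vspace{6pt}
\noindent$\bullet$ Each boundary contribution to the virtual class is governed by a subcurve of bounded degree and a bounded number of derivatives of the map on the adjacent branches. The contribution is then bounded by geometric counts of lower genus. Local equations of a similar kind were used in genus 1 by Hu and Li \cite{HL}.

\vspace{6pt}
We do not claim that the exponent in Theorem \ref{main} is optimal. Hypothesis \eqref{rich} is needed for our proof of Proposition \ref{lower}. In particular, counts with only point conditions are not covered.

\section{Analysis of the main component}\label{secmain}
\subsection{Overview}
We write $x\ll y$ if $x\leq Ay$ for a constant $A$ depending only on $r$, $g$, and $\epsilon$. The words \emph{bounded} and \emph{large} have the same dependence. All genera are at most $g$, and we may replace $\epsilon$ by a smaller constant finitely many times.

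For $e\geq 2h+1$, let $M_{h,e}\subset\barM_h(\bP^r,e)$ be the closure of the locus of maps with nonsingular domains. It is irreducible of dimension $D(h,e)$, and its general point is an embedding. On any space of stable maps, let $\pi:\cC\to\barM$ be the universal curve and $f:\cC\to\bP^r$ the universal map. We write $H$ also for $f^*H$, and we set
$$\omega=c_1(\omega_\pi)\, ,\qquad \cH_a=\pi_*(H^a)\, ,\qquad \cH=\cH_2\, .$$
The class $\cH_1$ is the degree of the map. The class $\cH$ is pulled back from the hyperplane class of the Chow variety. It is nef, and it is big on every subvariety which meets the locus of embeddings.

We use three standard facts. The last two are applied to stacks by passing to finite covers.
\begin{enumerate}
\item[(i)] By Kleiman transversality, $\cH_a\cap[V]$ is represented by an effective cycle whose components all meet any prescribed dense open set of the subvariety $V$.
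\item[(ii)] Let $P,Q$ be nef classes on an irreducible projective variety, and let $\Pi$ be a product of nef classes. The top intersection numbers $x_i=\Pi P^iQ^{t-i}$ satisfy the Khovanskii-Teissier inequality $x_ix_0^{i-1}\leq x_1^i$, see \cite[Section 1.6]{Laz}.
\item[(iii)] In dimension $t$, the difference $P-Q$ of nef classes is big if $P^t>tP^{t-1}Q$. This is Siu's criterion \cite[Theorem 2.2.15]{Laz}.
\end{enumerate}

For a list $J$ of integers between $1$ and $r$, let $\cH_J=\prod_{a\in J}\cH_a$, and define
$$\br{J}_{h,e}=\int_{M_{h,e}}\exp(\cH)\,\cH_J\, ,\qquad m(h,e,J)=D(h,e)-\sum_{a\in J}(a-1)\, .$$
Only the term $\cH^m/m!$ with $m=m(h,e,J)$ contributes. Entries of a list are regarded as labelled. We define $\br{J}^{vir}_{h,e}$ in the same way using $[\barM_h(\bP^r,e)]^{vir}$. If $\mathbf a$ consists of $J$ and $m$ further entries equal to 2, then
\begin{equation}\label{translate}
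\sN_{g,d}(\mathbf a)=m!\,\br{J}_{g,d}\, ,\qquad \GW_{g,d}(\mathbf a)=m!\,\br{J}^{vir}_{g,d}\, ,
\end{equation}
the first equality by Kleiman transversality.

The goal of this section is to compare the nonnegative numbers $\br J_{h,e}$ with one another. The losses will be measured by
$$\theta_e=e^{\frac1{r-1}}\, .$$

\subsection{Divisors}
\begin{lem}\label{nef}
The class $W=\omega+2H$ is nef on $\cC=\barM_{h,1}(\bP^r,e)$.
\end{lem}
\begin{proof}
Here, $\omega$ is the cotangent line at the marked point. Consider a family over a complete nonsingular curve. If the component carrying the marking is generically contracted, it is a stable pointed curve, so $\deg\omega\geq0$. Otherwise, the first derivative of $f$ at the marking which is not identically zero is a section of $\omega^{i}\otimes f^*T_{\bP^r}$ for some $i\geq1$. Since $\Omega_{\bP^r}(2)$ is globally generated, we obtain $\deg(i\omega+2H)\geq0$.
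\end{proof}

\begin{prop}\label{tangency}
For large $e$, there is a dense open set $M^\circ\subset M_{h,e}$ with the following property. If a complete curve $B\to M_{h,e}$ meets $M^\circ$, then
$$H\cdot\omega\ll\theta_e\, H^2$$
on the total space $S\to B$ of the family.
\end{prop}
\begin{proof}
We first show that $e$ general points of $\bP^{r-1}$ occur as a hyperplane section. Choose general points $p_1,\ldots,p_e$ on a nonsingular curve $C$ of genus $h$, and general vectors $v_1,\ldots,v_e\in\bC^r$. We seek a meromorphic map $C\to\bC^r$ with simple poles whose principal parts are $\lambda_jv_j$, with $\lambda_j\in T_{p_j}C$. Its existence imposes $rh$ linear conditions on the $\lambda_j$, so there is a nonzero solution if $e>rh$. For generic data, the set of $j$ for which $\lambda_j$ vanishes on all solutions is invariant under permutations, and hence is empty. A general solution defines a map of degree $e$ to $\bP^r$ which meets the hyperplane at infinity in the points $[v_j]$.

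Choose $l\ll\theta_e$ with $\binom{l+r-1}{r-1}\geq e$. Let $M^\circ$ be the open set of embeddings of nonsingular curves whose general hyperplane section imposes independent conditions on forms of degree $l$. We have just seen that it is nonempty.

We may assume $B$ is nonsingular. The preimage $\Sigma\subset S$ of a general hyperplane is a nonsingular curve, finite over $B$. By adjunction and Riemann-Roch,
$$\deg\pi_*\cO_\Sigma(lH)=lH^2-\tfrac12(H^2+H\cdot\omega)\, .$$
The bundle on the left is generically generated by the forms of degree $l$, so its degree is nonnegative.
\end{proof}

We assign a \emph{weight} $w$ to each node of a stable map of genus $h$ and degree $e$. For $h\geq1$, a node which cuts off a subcurve of genus 0 and degree $j$ has weight $j$, and every other node has weight $e$. For $h=0$, a node which separates degrees $j$ and $e-j$ has weight $j(e-j)/e$. Each type of node defines an effective Cartier divisor $\Delta$ on $M_{h,e}$. Let $\Delta_{irr}$ be the divisor of nonseparating nodes.

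\begin{prop}\label{boundary}
For large $e$, any $J$, and any splitting $h=h'+h''$, we have
\begin{align}
\int_{M_{h,e}}\Delta_{irr}\exp(\cH)\,\cH_J&\ll\theta_e\br J_{h,e}\, ,\label{G1}\\
\sum w\,e''\,\br{J',r-1}_{h',e'}\br{J''}_{h'',e''}&\ll\theta_e\,e\,\br J_{h,e}\, .\label{G2}
\end{align}
The sum is over $J=J'\sqcup J''$ and $e=e'+e''$ with $e'\geq2h'+1$ and $e''\geq2h''+1$, and $w$ is the weight of the corresponding separating node.
\end{prop}
\begin{proof}
For $B$ as in Proposition \ref{tangency}, we claim
\begin{equation}\label{nodes}
\sum_\Delta w(\Delta)\,\Delta\cdot B\ll\theta_e\,\cH\cdot B\, .
\end{equation}
For $h=0$, the claim follows from Proposition \ref{tangency} and the relation
$$\pi_*(H^2+H\omega)=\tfrac{e-1}{e}\cH+\sum_\Delta w(\Delta)\Delta$$
of \cite{P1}.

For $h\geq1$, pass to the minimal resolution of $S$ and contract all rational tails. We obtain a semistable fibration with dualizing class $\overline\omega$, Hodge degree $\lambda$, and $\overline\delta$ nodes. On the resolution, $\omega-\overline\omega$ is the sum, over all nodes which cut off a rational tail, of that tail. Its intersection with $H$ is the total weight of these nodes. The other nodes have total weight $e\overline\delta$.

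The Hodge bundle has a subbundle of slope at least $\lambda/h$, so $\overline\omega-(\lambda/h)F$ is pseudoeffective \cite{X}, where $F$ is a fiber. Since $H$ is nef and $12\lambda=\overline\omega^2+\overline\delta\geq\overline\delta$,
$$H\cdot\overline\omega\geq e\lambda/h\geq e\overline\delta/12h\, .$$
The left side of \eqref{nodes} is therefore $\ll H\cdot\omega$, and the claim follows.

Apply \eqref{nodes} to the effective 1-cycle $\cH_J\cH^{m-1}/(m-1)!$, where $m=m(h,e,J)\ll e$. We find
$$\sum_\Delta w(\Delta)\int_{M_{h,e}}\Delta\exp(\cH)\,\cH_J\ll\theta_e\,e\,\br J_{h,e}\, .$$
Every term is nonnegative, so \eqref{G1} follows.

For \eqref{G2}, let $\cC'$ and $\cC''$ be the universal curves over $M_{h',e'}$ and $M_{h'',e''}$. By homogeneity, $\cC'\times_{\bP^r}\cC''$ has the expected dimension, and pairs of nonsingular curves are dense in it. Such a glued map has $H^1(f^*\cO(1))=0$, so it can be smoothed. The fiber product thus maps, with degree at most 2, onto part of the corresponding divisor of $M_{h,e}$. Its class is $\sum_a H^a\otimes H^{r-a}$, and $\cH_a$ restricts to the sum of the classes of the two factors. We retain only the term $H^{r-1}\otimes H$.
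\end{proof}

\subsection{Incidence conditions}
\begin{lem}\label{upper}
For all $J$ and $1\leq a\leq r$, we have $\br{J,a}_{h,e}\ll e\br J_{h,e}$.
\end{lem}
\begin{proof}
The case $a=1$ is clear. Otherwise, we may assume $m\geq a-1$. Let $T$ be a component of a general cycle representing $\cH_J\cH^{m-a+1}$, so $\dim T=a-1$. On the universal curve over $T$, the numbers $x_i=H^{i+1}\cH^{a-1-i}$ satisfy $x_0=ex_1>0$. By (ii), $\cH_a\cdot T\leq e^{2-a}\,\cH^{a-1}\cdot T$. Summing over $T$ gives
$$\br{J,a}_{h,e}\leq m^{a-1}e^{2-a}\br J_{h,e}\, .\qedhere$$
\end{proof}

To reverse this inequality, we first determine the counts up to an exponential factor.

\begin{lem}\label{expo}
There is a constant $A$ such that, for large $e$ and $m(h,e,J)\geq\epsilon e$,
$$A^{-e}e^{|J|}\leq\br J_{h,e}\leq A^ee^{|J|}\, .$$
\end{lem}
\begin{proof}
We may assume all entries of $J$ are at least 2, so $|J|\leq D=D(h,e)$.

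\vspace{4pt}
\noindent\emph{Upper bound.} By Lemma \ref{upper}, it suffices to show $\cH^D\leq A^ee^D$. Fix a flat projective family of curves $\mathcal X\to\mathcal B$, over an irreducible projective base, whose general fiber is a general curve of genus $h$. Let $P$ be very ample on $\mathcal X$, of fiber degree $p$. Write $lp=e+j$ with $h\leq j<h+p$. A general line bundle of degree $e$ on a general fiber is $P^l$ twisted down by $j$ distinct points. For large $l$, choose sections of $P^l$ on $\mathcal X$ which restrict to a basis on the general fiber. Let $\bP$ be the projective space of $(r+1)$-tuples in their span, with hyperplane class $\xi$.

On the product of $\bP$ with the $(D+j)$-th fiber power of $\mathcal X$, require the tuple to vanish at the last $j$ points and to send the first $D$ points to general linear spaces of codimension 2. Each of these equations has class $\xi+lP_i$ for some $i$. Each curve counted by $\cH^D$ gives its own component of the solution set, of the expected dimension, and this dimension is bounded. Cut these components to points by general divisors of class $\xi+\sum_iP_i$.

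By B\'ezout's inequality, $\cH^D$ is at most the degree of a product of $O(e)$ linear forms in $\xi$ and the $P_i$. The forms have nonnegative coefficients and are bounded at $\xi=1$, $P_i=1/e$. A monomial has nonzero degree only if it contains every $P_i$ and has total degree $D+j+\dim\mathcal B$ in them. Its degree is then $\ll p^D$. The bound follows.

\vspace{4pt}
\noindent\emph{Positivity.} We show $\br J_{h,e}>0$ if $e$ is large and $m\geq0$. Complete $J$ by entries 2 to a list $(a_1,\ldots,a_n)$ with $\sum(a_i-1)=D$. By \cite{ALY}, the normal bundle of a general curve in $M_{h,e}$, twisted down by $t$ general points, has $\max(0,D-(r-1)t)$ sections. The image of evaluation at $t$ points therefore has dimension $\min(rt,D+t)$. A multidegree $\prod H_i^{a_i}$ of an irreducible subvariety of $(\bP^r)^n$ is positive if each projection to a set $I$ of factors has image of dimension at least $\sum_{i\in I}a_i$ \cite[Theorem A]{CCLMZ}. The condition holds here, since $a_i\leq r$ and $\sum_{i\in I}(a_i-1)\leq D$.

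\vspace{4pt}
\noindent\emph{Lower bound.} Let $\beta(h,e,J)=e^{-|J|}\br J_{h,e}$. In \eqref{G2}, take
$$(h',e')=(h,\lceil e/2\rceil)\, ,\qquad (h'',e'')=(0,\lfloor e/2\rfloor)\, .$$
Retain the terms in which $J'$ contains half of the entries of each value, rounded down. These terms are equal, and there are at least $2^{|J|}e^{-O(1)}$ of them. Hence
$$\beta(h,e,J)\geq e^{-O(1)}\,\beta(h,e',(J',r-1))\,\beta(0,e'',J'')\, .$$
Both new values of $m$ are at least $m/2-O(1)$. On iterating, the quantity $m-\epsilon e$ thus stays above a fixed constant. Stop when the degrees fall below a sufficiently large constant. Only finitely many terminal cases occur, and all are positive by the previous step. The logarithm of the total loss is
$$\ll e+\sum_{2^i\leq e}2^i\log(2^{-i}e+1)\ll e\, .\qedhere$$
\end{proof}

The exponential uncertainty can now be removed. We insert the same condition a number of times proportional to $e$, and then take a root.

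\begin{prop}\label{lower}
If $e$ is large and $m(h,e,J)\geq\epsilon e$, then $e\br J_{h,e}\ll\br{J,a}_{h,e}$ for $1\leq a\leq r$.
\end{prop}
\begin{proof}
We have $\br{J,1}=e\br J$ and $\br{J,2}=m\br J$, so let $a\geq3$. We may again assume that no entry of $J$ is 1. Very general linear spaces of codimensions $J$ cut out a locus of dimension $m$ in the $|J|$-th fiber power of $\cC$ over $M_{h,e}$. The total incidence variety, as the linear spaces vary, is irreducible. Monodromy therefore permutes the components of our locus transitively. Ratios of intersection numbers can be computed on a nonsingular projective variety $V$ which maps generically finitely onto one component. On $V$, set
$$\rho=\frac{\cH_a\cH^{m-a+1}}{\cH^m}\, ,\qquad p=\left\lfloor\frac{m}{2(a-1)}\right\rfloor,\qquad p'=m-p(a-1)\, .$$
We will prove
\begin{equation}\label{had}
\frac{\cH_a^p\,\cH^{p'}}{\cH^m}\leq2\cdot6^m\rho^p\, .
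\end{equation}
By Lemma \ref{expo}, the left side is at least $m^{-p(a-1)}A^{-2e}e^p$. Since $e\ll p$, inequality \eqref{had} gives $em^{1-a}\ll\rho$. The proposition then follows from $\br{J,a}=\rho\,\frac{m!}{(m-a+1)!}\br J$.

Let $U\subset V$ be the open set over which the universal curve is smooth. On $U$, let $\gamma_b$ be the fiber integral of the $b$-th power of the Fubini-Study form. It is a smooth strongly positive $(b-1,b-1)$-form. Integrals over $U$ of products of the $\gamma_b$ and a K\"ahler form of $V$ equal the corresponding intersection numbers of the $\cH_b$. Indeed, both are computed by smooth closed forms on a compact fiber power of the universal curve.

Let $\Omega=\gamma_a^p\wedge\gamma_2^{p'}$. Choose a smooth positive volume form $\Omega'$ on $V$ of the same mass, so close to $\Omega$ in $L^1$ that $U'=\{\Omega\geq\Omega'/2\}$ carries at least half of the mass of $\Omega'$. Let $P$ be ample and $t>0$. By Yau's theorem \cite{Y}, there is a K\"ahler form $\eta$ in the class $\cH+tP$ for which $\eta^m$ is a constant multiple of $\Omega'$. Define functions
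$$u_b=\gamma_b\wedge\eta^{m-b+1}/\eta^m\, .$$

At a point, a strongly positive $(c,c)$-form $\gamma$ is a sum of forms $\prod_{j=1}^c\sqrt{-1}\,\alpha_j\wedge\overline\alpha_j$. Let $|\gamma|$ be the sum of the corresponding squared norms $|\alpha_1\wedge\cdots\wedge\alpha_c|^2$ with respect to $\eta$. Then
$$|\gamma|=\frac{m!}{(m-c)!}\cdot\frac{\gamma\wedge\eta^{m-c}}{\eta^m}\, .$$
By Hadamard's inequality for decomposable forms, a product of such forms of top degree is at most $\prod|\gamma|\cdot\eta^m/m!$. Therefore,
$$\Omega/\eta^m\leq\frac{m^m}{m!}\,u_a^pu_2^{p'}\leq3^mu_a^pu_2^{p'}\, .$$
On $U'$, the left side is at least $\frac12\int\Omega/\int\eta^m$. Take logarithms, average over $U'$ with respect to $\eta^m$, and apply Jensen's inequality. We obtain
$$\frac{\int\Omega}{2\int\eta^m}\leq3^m(2\overline u_a)^p(2\overline u_2)^{p'}\, ,$$
where $\overline u_b$ is the average over $U$. As $t\to0$, we have $\overline u_a\to\rho$ and $\overline u_2\to1$, which proves \eqref{had}.
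\end{proof}

\begin{cor}\label{absorb}
Let $d$ be large, let $e\leq d$, and let $k\geq1$ be bounded. Then
$$\sum(e'')^k\,\br{J'}_{h',e'}\br{J''}_{h'',e''}\ll\theta_d\,d^{\,k-2+\ell}\,\br J_{h,e}\, ,$$
where the sum is over the splittings in \eqref{G2} with $m(h',e',J')\geq\epsilon d$. Here, $\ell=1$ if $(h'',k)=(0,1)$, and $\ell=0$ otherwise.
\end{cor}
\begin{proof}
In these terms, $d\ll e'$. By Proposition \ref{lower} and \eqref{G2},
$$\sum w\,e''\br{J'}_{h',e'}\br{J''}_{h'',e''}\ll\theta_d\br J_{h,e}\, .$$
We always have $e''\ll w$, and we have $d\ll w$ if $h''>0$.
\end{proof}

\subsection{Cotangent lines}
Let $\cC^k$ be the $k$-th fiber power of the universal curve over $M_{h,e}$. Let $H_j$ and $W_j$ be pulled back from the $j$-th factor.

\begin{lem}\label{desc}
Let $e$ be large, let $k,a_j,b_j$ be bounded, and let $b=\sum b_j$. For all $J$,
$$\int_{\cC^k}\exp(\cH)\,\cH_J\prod_{j=1}^kH_j^{a_j}W_j^{b_j}\ll\theta_e^{\,b}\,e^k\br J_{h,e}\, .$$
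If some $a_j$ is zero, $\theta_e^{\,b}$ can be replaced by $\theta_e^{\,b-1}$.
\end{lem}
\begin{proof}
Let $T$ be a component of a general cycle representing the relevant term of $\exp(\cH)\cH_J$. Its dimension $t$ is bounded. On the universal curve $\cC_T$, let $P=H+\theta_e\cH/e$ and $z_i=WH^i\cH^{t-i}$. Then
$$z_0=(2e+2h-2)\,\cH^t\cdot T\, ,\qquad z_1\ll\theta_e\,\cH^t\cdot T\, ,$$
the latter by Proposition \ref{tangency} when $t>0$. By (ii), $z_i\ll e(\theta_e/e)^i\,\cH^t\cdot T$. Hence
$$WP^t\ll e(\theta_e/e)^t\,\cH^t\cdot T\leq P^{t+1}\, .$$
By (iii), $AP-W$ is big for a constant $A$.

Since all the classes are nef, on the irreducible variety $\cC_T^k$ we can replace the factors $W_j$ by $AP_j$ one at a time without decreasing the integral. After expanding and summing over $T$, we obtain boundedly many terms of the form
$$(\theta_e/e)^p\,\br{J,\underbrace{2,\ldots,2}_p,c_1,\ldots,c_k}_{h,e}\ll\theta_e^{\,p}e^k\br J_{h,e}\, ,\qquad p\leq b\, ,$$
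by Lemma \ref{upper}. A term vanishes unless every $c_j$ is positive. If some $a_j$ is zero, this forces $p\leq b-1$.
\end{proof}

\section{Analysis of the virtual class}
\subsection{The obstruction cone}
From now on, $g\geq1$, the degree $d$ is large, and $\theta=\theta_d$. The induction requires two moduli spaces:
$$\cM^0=\barM_g(\bP^r,d)\, ,\qquad\cM^1=\{\ev_1=\ev_2\}\subset\barM_{g-1,2}(\bP^r,d)\, .$$
We view $\cM^\nu$ as the space of genus $g$ stable maps $f:C\to\bP^r$ with $\nu$ \emph{distinguished} nonseparating nodes. Let $L=f^*\cO(1)$.

Relative to the nonsingular stack of pairs $(C,L)$, the space $\cM^\nu$ has an obstruction theory given by $R\pi_*L^{\oplus(r+1)}$. For $\nu=0$, it defines the usual virtual class \cite{CL}. For $\nu=1$, it defines the refined pullback of $[\barM_{g-1,2}(\bP^r,d)]^{vir}$ along the diagonal, by the splitting axiom \cite{B1}. The virtual dimension is $D-\nu$, where $D=D(g,d)$.

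The sections defining $f$ give a surjection from the vector bundle
$$E=R^1\pi_*\cO\otimes\operatorname{End}(\bC^{r+1})$$
to the obstruction sheaf. By \cite[Section 2]{B2}, the intrinsic normal cone determines a cone $K\subset E$ of pure dimension $D-\nu+\operatorname{rk}E$ with
$$[\cM^\nu]^{vir}=0^![K]\, .$$

Stratify $\cM^\nu$ by the dual graph $\Gamma$, decorated with genera and degrees. Write $[K]=\sum_\Gamma K_\Gamma$, where $K_\Gamma$ collects the components whose generic points lie over the stratum $\cM_\Gamma$. Where $H^1(C,L)=0$, the moduli space is smooth over the stack of pairs and $K=E$. The components which meet this locus contribute $[M^\nu]$, where $M^\nu$ is the closure of the locus with no undistinguished nodes. In particular, $M^0=M_{g,d}$. For every other graph, let
$$\Cont_\Gamma(J)=\int_{0^![K_\Gamma]}\exp(\cH)\,\cH_J\, .$$

General sections of $T_{\bP^r}(-1)$ give a map $L^{\oplus r}\to f^*T_{\bP^r}$ with cokernel of finite length. So $h^1(f^*T_{\bP^r})\leq r\,h^1(L)\leq rg$. If $\Gamma$ has $\delta$ edges, then
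\begin{equation}\label{stratum}
\dim\cM_\Gamma\leq D-\delta+r\max_{\cM_\Gamma}h^1(C,L)\, .
\end{equation}
The image in $\cM^\nu$ of a component of $K$ has dimension at least $D-\nu$. We therefore need only consider graphs with $\delta\leq rg+1$.

\subsection{Local equations}
Suppose $C=Z\cup C'$ is a union of subcurves meeting at nodes $q_1,\ldots,q_k$. If each component of $Z$ has degree at most $B$, then $(Z,q,L|_Z)$ lies in a fixed finite type open substack of the stack of pointed nodal curves with line bundles. On this substack, the coherent sheaves $R^1\pi_*L(iq_j)$ form a sequence of quotients as $i$ increases. They stabilize for $i\geq\mu$, for some $\mu=\mu(B)\geq1$. Consequently, locally on the substack, $L$ has sections with a pole of any prescribed order $i>\mu$ along $q_j$, with invertible leading coefficient and no other pole.

\begin{prop}\label{local}
Suppose $H^1\big(C',L(-(\mu+1)\sum q_j)\big)=0$.
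\begin{enumerate}
\item[(a)] Near $f$, no component of $K$ lies over the locus where an undistinguished node of $C'$ persists.
\item[(b)] Suppose $C'$ has no undistinguished nodes, and let $\Gamma$ be the graph of $f$. The multiplicity of the cycle $K_\Gamma$ at a point $(f,v)\in E$ depends only on the restriction of $f$ to the union of $Z$ with the $\mu$-th order neighborhoods of the $q_j$ in $C'$, and on the image of $v$ in
$$E_Z=H^1(Z,\cO)\otimes\operatorname{End}(\bC^{r+1})\, .$$
In particular, it is independent of the degree of $f$ on $C'$.
\end{enumerate}
\end{prop}
\begin{proof}
Take a versal deformation of $(Z,q,L|_Z)$ over a complete local ring, with formal coordinates $y_j$ and trivializations of $L$ along the $q_j$. Adjoin variables $t_j$ to obtain a complete local ring $R_Z$. Make corresponding choices for $C'$, with coordinates $x_j$, and allow the identifications of the fibers of $L$ at the $q_j$ to vary. Gluing by $x_jy_j=t_j$ gives a versal deformation of $(C,L)$ over a power series ring $R$ over $R_Z$. The smoothing parameters of the nodes of $C'$ are among the new variables. If $\nu=1$, the parameter of the distinguished node is set to zero throughout.

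Choose an effective divisor $G$ on $Z$, away from the nodes and the $q_j$, with $H^1(Z,L(G))=0$, and extend it over $R_Z$. Then $H^1(C,L(G))=0$. The complex $R\pi_*L$ is represented by the map of free $R$-modules
$$F=\pi_*L(G)\longrightarrow F_1=\pi_*(L(G)|_G)\, ,$$
and $F_1$ is defined over $R_Z$.

Let $F_Z$ be the $R_Z$-module of pairs $(\tau,(\alpha_{j,l})_{1\leq l\leq\mu})$, where $\tau$ is a section of $L(G+\mu\sum q_j)$ on the deformation of $Z$ whose principal part at $q_j$ is $\sum_l\alpha_{j,l}t_j^ly_j^{-l}$. Since $H^1(Z,L(G))=0$, the module $F_Z$ is free, with closed fiber $H^0(Z,L(G))\oplus\bC^{\mu k}$. Restriction of $\tau$ to $G$ maps $F_Z$ to $F_1$.

We construct a surjection $F\to F_Z\otimes R$ compatible with the maps to $F_1$. For each $i>\mu$, choose a section $\sigma_{j,i}$ of $L(iq_j)$ on the deformation of $Z$ with principal part
$$y_j^{-i}+\sum_{l=1}^{\mu}c_{j,i,l}\,y_j^{-l}\, .$$
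A section $\sigma\in F$ has an expansion $\sum_{i\geq1}a_{j,i}x_j^i+\sum_{i\geq0}b_{j,i}y_j^i$ at the $j$-th node. Modulo any power of the maximal ideal of $R$, its restriction to $Z\setminus q$ is meromorphic, with principal part $\sum_ia_{j,i}t_j^iy_j^{-i}$. Send $\sigma$ to
$$\tau=\sigma|_{Z\setminus q}-\sum_j\sum_{i>\mu}a_{j,i}t_j^i\,\sigma_{j,i}\, ,\qquad
\alpha_{j,l}=a_{j,l}-\sum_{i>\mu}a_{j,i}c_{j,i,l}\,t_j^{i-l}\, .$$
The sums converge, $\tau$ has the required principal parts, and the image in $F_1$ is unchanged. On the closed fiber, the map records $\sigma|_Z$ and the first $\mu$ derivatives of $\sigma|_{C'}$ at each $q_j$. It is surjective there by hypothesis, and hence surjective by Nakayama's lemma.

Near $f$, the moduli space is the zero locus of the map from the total space of $F^{\oplus(r+1)}$ to $F_1^{\oplus(r+1)}$. Up to smooth pullback, $K$ is the normal cone of this zero locus. By the construction above, the zero locus and its normal cone are pulled back from those defined by $F_Z$ over $R_Z$, along a flat morphism with regular fibers. The morphism stays flat when the parameter of an undistinguished node of $C'$ is set to zero. Claim (a) follows.

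Such pullbacks preserve multiplicities. In (b), the cycle $K_\Gamma$ corresponds to the part of the cone for $F_Z$ over which the $t_j$ vanish and the nodes of $Z$ persist. The point of $F_Z^{\oplus(r+1)}$ is specified by the stated restriction of $f$, once we trivialize $L|_{C'}$ near $q_j$ by a multiple of a nonvanishing homogeneous coordinate. The vector $v$ enters only through its image in $H^1(C,L)^{\oplus(r+1)}=H^1(Z,L)^{\oplus(r+1)}$, which is determined by its image in $E_Z$.
\end{proof}

We now choose the subcurve $Z$. Fix integers $B_0<B_1<\cdots<B_{rg+3}$. Take $B_0$ large in the sense of Section \ref{secmain}, and take
$$B_{i+1}\geq B_i+2g+2(rg+1)(\mu(B_i)+2)\, .$$
A graph under consideration has at most $rg+2$ vertices, so one of the intervals $(B_i,B_{i+1}]$ contains none of their degrees. Call a component \emph{small} if its degree is at most $B_i$, and \emph{big} otherwise. Set $\mu=\mu(B_i)$. Since $d$ is large, there is a big component.

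Consider a boundary graph with $K_\Gamma\neq0$, and let $f$ lie under a general point of a component of $K_\Gamma$. Among the connected components of the union of the small components, take those on which $H^1(L)\neq0$, and let $Z$ be their union. The choice of $B_{i+1}$ gives the hypothesis of Proposition \ref{local}. Since $H^1(C,L)\neq0$, the curve $Z$ is nonempty. By part (a), $C'$ has no undistinguished nodes. As the distinguished node is nonseparating, $C'$ contains no small component.

We use the following notation for such a graph.
\begin{enumerate}
\item[$\bullet$] $Z$ has connected components $Z_1,\ldots,Z_s$, with $s\geq1$. Their arithmetic genera $h_i$ are positive, since $H^1(Z_i,L)\neq0$. Let $h=\sum h_i$.
\item[$\bullet$] The degree of $f$ on $Z$ is $d_Z$. Set $\zeta=1$ if $d_Z>0$, and $\zeta=0$ otherwise.
\item[$\bullet$] There are $k$ nodes joining $Z$ to $C'$. Set $\nu'=1$ if the distinguished node is a node of $C'$, and $\nu'=0$ otherwise.
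\item[$\bullet$] The normalization of $C'$ has $v$ components $C_u$. The component $C_u$ has genus $g_u$, degree $e_u$, and $k_u\geq1$ special points. Let $k'=\sum k_u=k+2\nu'$.
\end{enumerate}
The \emph{shape} of $\Gamma$ consists of the chosen interval and the decorated graph with the degrees $e_u$ forgotten. As $d$ varies, only finitely many shapes occur.

\subsection{Boundary contributions}
Fix a shape. Let $\cZ$ be the stratum of the pointed maps $f|_Z$. If $\nu'=1$, we include a factor $\bP^r$ which records the image of the distinguished node. In both cases, we have an evaluation map $\cZ\to(\bP^r)^{k'}$.

Two kinds of deformations within $\cZ$ change neither the evaluation nor the maps on the noncontracted components. We can vary the moduli of the pointed contracted components. We can also move the attaching point of a contracted connected subcurve whose only special point lies on a noncontracted component of $Z$. Let $\phi_i$ be the number of these parameters on $Z_i$, and let $\delta_i$ be the number of nodes of $Z_i$. Define
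$$\kappa_i=r\big(h_i-\max_{\cZ}h^1(Z_i,L)\big)+\phi_i+\delta_i\, .$$

\begin{lem}\label{savings}
If $Z_i$ is not contracted, then $\kappa_i\geq3$. If $Z_i$ is contracted, then $\kappa_i\geq1$, with equality only if $Z_i$ has genus $1$ and meets $C'$ once.
\end{lem}
\begin{proof}
A maximal connected contracted subcurve of genus $h'\geq1$ which meets the rest of $C$ in $n'\geq1$ points contributes $3h'-3+n'$ to $\phi_i+\delta_i$, through its moduli and its own nodes. This proves the second claim.

Suppose $Z_i$ is not contracted. Since $r\geq3$, we may assume $h^1(Z_i,L)=h_i$ at some point of $\cZ$. Then every section of $\omega_{Z_i}$ vanishes on a general hyperplane section, and hence on every noncontracted component. There is therefore a contracted subcurve of positive genus as above. A node joining it to the rest of $Z_i$ adds 1 to $\delta_i$. The total is at least 3 unless $h'=n'=1$. In that case, moving the attaching point gives the third unit.
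\end{proof}

\begin{prop}\label{cont}
Let $J$ have entries at least $2$, and set
$$b_\Gamma=rh-k-\nu'+\nu-s-1-\zeta\, .$$
Then
$$|\Cont_\Gamma(J)|\ll\theta^{\,b_\Gamma}\sum\prod_ue_u^{k_u}\br{J_u}_{g_u,e_u}\, ,$$
where the sum is over decompositions $J=J_Z\sqcup\bigsqcup_uJ_u$ with $|J_Z|$ bounded.
\end{prop}
\begin{proof}
\noindent\emph{Step 1: jets.} Let $\cJ$ be the variety of jets $\operatorname{Spec}\bC[x]/(x^{\mu+1})\to\bP^r$. The group $\mathsf G$ of reparametrizations is connected and solvable. There is a morphism from any universal curve $\cC$ to $[\cJ/\mathsf G]$ which takes a nonsingular point of a fiber to the jet of $f$ there. To define it also at the nodes, view a local generator $\partial$ of $\omega_\pi^{-1}$ as a derivation, and use the jet
$$\varphi\longmapsto\sum_{l=0}^\mu\partial^l(f^*\varphi)\,x^l/l!\, .$$
Changing $\partial$ reparametrizes the jet. Characters of $\mathsf G$ pull back to powers of $\omega_\pi$.

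Let $\cC_u$ be the universal curve over $M_{g_u,e_u}$. We obtain
$$\jmath:\overline U=\prod_u\cC_u^{k_u}\longrightarrow[\cJ/\mathsf G]^{k'}\, .$$
Let $U\subset\overline U$ be the dense open set where the curves are nonsingular and the points distinct. By the choice of $B_{i+1}$, the bundle $L|_{C_u}$ remains nonspecial and globally generated after twisting down $\mu+1$ times at all special points. Hence $\jmath|_U$ is smooth and surjective.

The stratum $\cM_\Gamma$ has the finite \'etale cover $\cZ\times_{(\bP^r)^{k'}}U$. A cycle is determined by its multiplicity function, and multiplicities are preserved by smooth pullback. By Proposition \ref{local}(b) and smooth descent, the restriction of $K_\Gamma$ to this cover is the pullback of a cycle on
$$E_Z\times_{(\bP^r)^{k'}}[\cJ/\mathsf G]^{k'}$$
which \emph{depends only on the shape}.

\vspace{4pt}
\noindent\emph{Step 2: reduction to effective cycles.} Let $\overline\cZ$ be the closure of $\cZ$ in the corresponding product of spaces of stable maps. The surjection $E\to E_Z$ extends over the compactification of the cover by pointed stable maps. We may therefore compute the Gysin pullback in $E_Z$.

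In the fixed projective completion $\mathbf P=\bP(E_Z\oplus\cO)$ over $\overline\cZ$, intersection with the zero section is given by the top Chern class of the universal quotient bundle. Fix an ample class $\alpha$ on $\mathbf P$. On effective cycles, this Chern class is bounded in absolute value by a constant times $\alpha^{\operatorname{rk}E_Z}$. Since the incidence classes preserve effectivity, we can bound $|\Cont_\Gamma(J)|$ by making this replacement.

Each $\cH_a$ is the sum of its parts on $Z$ and on the $C_u$. Expand $\exp(\cH)\cH_J$ accordingly, and let $J_Z$ be the sublist assigned to $Z$. The total codimension $c_Z$ of the classes on $Z$, including the power of $\cH$, is at most $\dim\cZ$. So only finitely many monomials on $Z$ occur. For each, fix very general linear spaces, and fix very general divisors representing a multiple of $\alpha$. The same choices serve for all the countably many values of the degrees $e_u$.

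Cut the cycle of Step 1 by these conditions, and push forward to $[\cJ/\mathsf G]^{k'}$. The result is a fixed effective cycle. We are reduced to estimating, for each $Y$ in a finite list of irreducible $\mathsf G^{k'}$-invariant subvarieties of $\cJ^{k'}$, the number
\begin{equation}\label{Yint}
\int_{V(Y)}\prod_u\exp(\cH^{(u)})\,\cH^{(u)}_{J_u}\, .
\end{equation}
Here, $V(Y)\subset\overline U$ is the closure of $U\cap\jmath^{-1}(Y)$. It has dimension $D-\nu-c_Z$.

\vspace{4pt}
\noindent\emph{Step 3: a dimension count.} Let $\cZ'\subset\cZ$ be the locus where the noncontracted components meet the chosen linear spaces. It has dimension at most $\dim\cZ-c_Z$. The variety $Y$ lies over an irreducible component $X$ of the closure of the image of $\cZ'$ in $(\bP^r)^{k'}$, and
$$\dim X\leq\dim\cZ-c_Z-\sum\phi_i\, .$$
Let $b$ be the codimension of $Y$ in the preimage of $X$ in $\cJ^{k'}$. Since $U\to(\bP^r)^{k'}$ is smooth and $\delta=k+\nu'+\sum\delta_i$, inequality \eqref{stratum} gives
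\begin{equation}\label{bbound}
\begin{split}
b&=(\dim U-rk'+\dim X)-(D-\nu-c_Z)\\
&\leq\dim\cM_\Gamma-D+\nu-\sum\phi_i\ \leq\ rh-k-\nu'+\nu-\sum\kappa_i\, .
\end{split}
\end{equation}

\vspace{4pt}
\noindent\emph{Step 4: a degree bound.} We construct a chain of irreducible invariant subvarieties
$$\cJ^{k'}=Y_0\supset Y_1\supset\cdots\supset Y_{c+b}=Y\, ,\qquad c=\operatorname{codim}X\, ,$$
in which $Y_{l+1}$ is a component of the zero locus of a nonzero section on $Y_l$. In the first $c$ steps, use sections pulled back from $(\bP^r)^{k'}$ to reach the preimage of $X$. In each later step, the ideal of $Y$ in $Y_l$ has a nonzero section after twisting by $\cO(p,\ldots,p)$ for some $p$, because $\cJ\to\bP^r$ is affine. By the Lie-Kolchin theorem, we can choose the section to be semi-invariant.

The section pulls back to a regular section on $V(Y_l)$ which does not vanish identically on any component, and which vanishes on $V(Y_{l+1})$. Its class is a fixed linear combination of the $H_j$ and $W_j$. By Lemma \ref{nef} and induction on $l$, the number \eqref{Yint} is
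$$\ll\int_{\overline U}\Big(\sum_jH_j\Big)^c\Big(\sum_j(H_j+W_j)\Big)^b\prod_u\exp(\cH^{(u)})\,\cH^{(u)}_{J_u}\ \ll\ \theta^{\,b}\prod_ue_u^{k_u}\br{J_u}_{g_u,e_u}\, .$$
The last inequality is Lemma \ref{desc}.

If $\sum\kappa_i\geq s+1+\zeta$, then $b\leq b_\Gamma$ by \eqref{bbound}, and we are done. Otherwise, by Lemma \ref{savings}, every $Z_i$ is a contracted genus 1 tail, and $b\leq b_\Gamma+1$. The image of such a tail is unconstrained, so $X$ has a full factor $\bP^r$, say the $j_0$-th. We may then omit $H_{j_0}$ from the first sum in the integral. Every resulting monomial either has degree at most $b-1$ in the $W_j$ or does not involve $H_{j_0}$. Lemma \ref{desc} now gives the factor $\theta^{\,b-1}$.
\end{proof}

\section{Asymptotic enumerativity}
We prove Theorems \ref{main} and \ref{growth} together. By \eqref{translate} and Lemma \ref{expo}, they follow from the next statement.

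\begin{thm}\label{induct}
Suppose $d$ is large and $m(g,d,J)\geq\epsilon d$. Then
\begin{align}
\big|\br J^{vir}_{g,d}-\br J_{g,d}\big|&\ll\theta^{-1}\br J_{g,d}\, ,\label{A}\\
\br J_{g-1,d}&\ll\theta\,d^{-2}\,\br J_{g,d}\qquad\text{if }g\geq1\, .\label{B}
\end{align}
\end{thm}
\begin{proof}
We may assume the entries of $J$ are at least 2. In genus 0, the virtual class is the fundamental class. Let $g\geq1$, and assume the theorem in lower genus for every $\epsilon$. We first prove, for $\nu=0$ and $\nu=1$, that
\begin{equation}\label{err}
\left|\int_{[\cM^\nu]^{vir}-[M^\nu]}\exp(\cH)\,\cH_J\right|\ll\theta^{\,\nu-2}d^2\,\br J_{g-1,d}\, .
\end{equation}

Fix a shape, and sum Proposition \ref{cont} over all degrees with $\sum e_u=d-d_Z$. In a nonzero term, the numbers $m(g_u,e_u,J_u)$ are nonnegative, and their sum is $m(g,d,J)+O(1)$. After decreasing $\epsilon$, some vertex $u_0$ thus has $m(g_{u_0},e_{u_0},J_{u_0})\geq\epsilon d$. Consider the terms with a given choice of $u_0$.

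Use Corollary \ref{absorb} to merge the other $v-1$ vertices into $u_0$, one at a time. Each merger lowers its value of $m$ by at most $r-3$, so the corollary continues to apply. If $d_Z>0$, apply it once more, with $h''=0$ and $k=1$, to the positive constant $\br\emptyset_{0,d_Z}$. This restores the degree to $d$ at the cost of a factor $\theta$. Finally, restore the entries of $J_Z$ by Proposition \ref{lower}. The resulting factor $d^{-|J_Z|}$ compensates for the number of choices of $J_Z$.

Let $g'=\sum g_u$, and let $\ell$ be the number of vertices $u\neq u_0$ with $(g_u,k_u)=(0,1)$. Our terms sum to
\begin{equation}\label{merged}
\ll\theta^{\,b_\Gamma+\zeta+v-1}\,d^{\,k+2\nu'-2(v-1)+\ell}\,\br J_{g',d}\, .
\end{equation}
From the dual graph,
$$g-g'=h+(k+\nu'-v-s+1)\geq1\, .$$
Applying \eqref{B} in lower genus $g-g'-1$ times, we bound \eqref{merged} by
$$\theta^xd^y\cdot\theta^{-1}d^2\,\br J_{g-1,d}\, ,\qquad x=(r+1)h-2s-1+\nu\, ,\qquad y=\ell-k-2h+2s\, .$$
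Each vertex counted by $\ell$ is attached to $Z$ by its only special point. Each $Z_i$ is joined to $u_0$ by a path, so it meets a vertex not counted by $\ell$. Hence $k\geq\ell+s$ and $y\leq s-2h$. Since $d=\theta^{r-1}$ and $h\geq s$,
$$x+(r-1)y\leq\nu-1-(r-3)(h-s)\leq\nu-1\, .$$
There are finitely many shapes, so \eqref{err} is proven.

Now take $\nu=1$. By the splitting axiom,
$$\int_{[\cM^1]^{vir}}\exp(\cH)\,\cH_J=\sum_{a=1}^{r-1}\br{J,a,r-a}^{vir}_{g-1,d}\, .$$
By \eqref{A} in genus $g-1$ and Proposition \ref{lower}, the right side is at least a positive constant times $d^2\br J_{g-1,d}$. The error \eqref{err} is smaller than this by a factor $\theta^{-1}$. The space $M^1$ maps with degree 2 onto part of the divisor $\Delta_{irr}$ of $M_{g,d}$. Using \eqref{G1}, we conclude that, for large $d$,
$$d^2\br J_{g-1,d}\ll\int_{M^1}\exp(\cH)\,\cH_J\ll\theta\,\br J_{g,d}\, .$$
This is \eqref{B}. Substituting it into \eqref{err} with $\nu=0$ gives \eqref{A}.
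\end{proof}

\section{Space curves}
For $r=3$, the constraint \eqref{dim} does not depend on the genus. Following \cite{P2}, define the BPS invariants $\mathsf n_{g,d}(\mathbf a)$ by
\begin{equation}\label{bps}
\sum_{g\geq0}\GW_{g,d}(\mathbf a)\,z^{2g}=\sum_{g\geq0}\mathsf n_{g,d}(\mathbf a)\,z^{2g}\left(\frac{\sin(z/2)}{z/2}\right)^{2g-2+4d}.
\end{equation}
The transformation removes the contributions of contracted components attached to unobstructed curves. It does not isolate the nonsingular curves from excess families of reducible or nonreduced ones. Our estimates show that the remaining discrepancy is of lower order.

\begin{cor}
Fix $g$ and $\epsilon>0$. The number $\sN_{g,d}$ of nonsingular connected curves of genus $g$ and degree $d$ in $\bP^3$ through $p$ general points and $4d-2p$ general lines satisfies
$$\sN_{g,d}=\GW_{g,d}\,\big(1+O(d^{-1/2})\big)=\mathsf n_{g,d}\,\big(1+O(d^{-1/2})\big)\, ,$$
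uniformly for $0\leq p\leq(2-\epsilon)d$.
\end{cor}
\begin{proof}
The first equality is Theorem \ref{main}. By \eqref{bps},
$$\GW_{g,d}=\mathsf n_{g,d}+\sum_{j=1}^gO(d^j)\,\mathsf n_{g-j,d}\, .$$
Theorem \ref{growth} gives $\sN_{g-j,d}\ll d^{-3j/2}\sN_{g,d}$. The second equality follows by induction on $g$.
\end{proof}

\begin{question}
Does Theorem \ref{main} hold without hypothesis \eqref{rich}, for example for space curves through $2d$ general points?
\end{question}

\end{document}
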